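\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Levine--Weinberger inequalities with uniform applied magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Neumann eigenvalues $\mu_k$ and the Dirichlet eigenvalues $\lambda_k$ of the Laplacian with a uniform magnetic field. On every bounded convex domain in $\R^d$ we prove that $\mu_{k+\lceil d/2\rceil}\le\lambda_k$, for all $k$ and all fields. For $d=3$ this answers a question of Lotoreichik. For an arbitrary bounded Lipschitz domain in $\R^3$ and any $n$, we show that $\mu_{k+n}<\lambda_k$ outside a bounded set of indices and field strengths. In particular, a strong field yields the full Levine--Weinberger inequality at every index, without convexity. For smooth bodies of positive curvature, the shift $n$ may be taken asymptotically as large as the number of flux quanta through the body.
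\end{abstract}

\noindent Mathematics Subject Classification: 35P15, 81Q10.

\section{Introduction}

This paper concerns the effect of the boundary condition on the energy levels of a charged particle in a uniform magnetic field. The particle occupies a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. The field is a real antisymmetric $d\times d$ matrix $B$, and we set
$$
A(x)=\tfrac12Bx,\qquad D_j=\partial_j-iA_j,\qquad \nabla_A=(D_1,\dots,D_d),\qquad H=-\sum_jD_j^2 .
$$
The energy $\int_\Omega|\nabla_Au|^2\,dx$ defines the Dirichlet realization of $H$ on $H^1_0(\Omega;\C)$ and the Neumann realization on $H^1(\Omega;\C)$. Their eigenvalues, repeated according to multiplicity, are denoted by
$$
\lambda_1\le\lambda_2\le\cdots\qquad\text{and}\qquad \mu_1\le\mu_2\le\cdots ,
$$
respectively. The min--max principle gives $\mu_k\le\lambda_k$. The problem is to find the \emph{shifts} $n$ for which $\mu_{k+n}\le\lambda_k$.

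When $B=0$, Payne \cite{P} obtained the shift $2$ on convex planar domains, and Levine \& Weinberger \cite{LW} obtained the shift $d$ on convex domains in $\R^d$. Friedlander \cite{Fr} proved that the shift $1$ needs no convexity, and Filonov \cite{Fi} made that inequality strict. Rohleder extended Payne's inequality to simply connected domains (see \cite{R} and the references there). The growth of the shift with $k$ is studied by Filonov \& Safarov \cite{FS}.

Much less is known for $B\ne0$. Frank \& Laptev \cite{FL} proved that $\mu_{k+1}<\lambda_k$ in three dimensions, and in the plane they compared the two counting functions at the Landau levels. The work closest to ours is by Lotoreichik \cite{L}. He proved that $\mu_{k+1}\le\lambda_k$ on convex planar domains. In three dimensions he obtained $\mu_{k+2}\le\lambda_k$ under three hypotheses: $\Omega$ is convex, $\Omega$ is invariant under a half-turn about an axis parallel to the field, and $\lambda_k$ is simple. He left open whether the inequality holds for general convex domains, and he also asked whether convexity may be dropped. We answer the first question affirmatively. We answer the second affirmatively outside a bounded set of parameters, with $2$ replaced by any integer.

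All our arguments concern the sign of the Hermitian form
\begin{equation}\label{q}
q(u,v)=\int_\Omega\big(\nabla_Au\cdot\ol{\nabla_Av}-\lambda\,u\bar v\big)\,dx,\qquad q(u):=q(u,u),
\end{equation}
at the energy $\lambda=\lambda_k$. By a \emph{solution} we mean a function $w\in H^1(\Omega;\C)$ with $Hw=\lambda w$ in $\Omega$; no boundary condition is imposed. An $n$-dimensional space of solutions on which $q$ is negative produces the shift $n$. We construct such spaces in three settings.

\subsection*{Convex domains}

For every bounded convex $\Omega\subset\R^d$, every $B$ and every $k$, we prove that
$$
\mu_{k+\lceil d/2\rceil}\le\lambda_k ,
$$
with strict inequality if the boundary is smooth. Thus both the symmetry and the simplicity hypotheses of \cite{L} can be removed.

As in \cite{LW,L}, the trial functions are derivatives of a Dirichlet eigenfunction. In \cite{L} these are taken only in the directions along which the Landau potential is constant. We use all the infinitesimal magnetic translations (see \cite{Z}),
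\begin{equation}\label{T}
T_\zeta=\zeta\cdot\nabla+i\,\zeta\cdot A(x),\qquad \zeta\in\C^d .
\end{equation}
Since $B$ is antisymmetric, $T_\zeta$ commutes with each $D_j$, and hence with $H$. For real $\zeta$ the field can be gauged away on two-dimensional sections of $\Omega$, and this gives $q(T_\zeta u)\le0$. For complex $\zeta$ the sign may be reversed, but on at most half of the dimensions. The proof is in section~\ref{convexsec}.

\subsection*{Strong fields}

Let $d=3$. After a rotation the field is $(0,0,b)$ with $b\ge0$, so that $A=\frac b2(-x_2,x_1,0)$. We write $x=(x',x_3)$ and introduce the thickness of $\Omega$ in the direction of the field,
\begin{equation}\label{ell}
\ell(x')=\big|\{t\in\R:\ (x',t)\in\Omega\}\big|,\qquad x'\in\R^2 .
\end{equation}
On waves traveling along the field, $q$ reduces to the planar form
\begin{equation}\label{p}
p(\phi)=\frac12\int_{\R^2}\ell\,\Delta|\phi|^2\,dx',
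\end{equation}
which does not depend on $k$. We show that the number of negative directions of $p$ in the lowest Landau level tends to infinity with $b$, whatever the shape of $\Omega$. Consequently, for each $n$,
$$
\mu_{k+n}<\lambda_k\quad\text{for all $k$, once $b$ is large enough.}
$$
Taking $n=3$ gives the Levine--Weinberger inequality on every domain in a strong field. If $\Omega$ is smooth and convex with positive curvature, and $\omega$ is its projection to the $x'$-plane, one may take $n=(1-o(1))\,b|\omega|/2\pi$. These results are proved in section~\ref{strongsec}.

\subsection*{Bounded fields}

When $b$ stays bounded and $k\to\infty$, the same form \eqref{p} appears as a limit of $q$. Combining the two regimes, we find in section~\ref{boundedsec} that for each bounded Lipschitz $\Omega\subset\R^3$ and each $n$ there is $N$ with
$$
\mu_{k+n}<\lambda_k\qquad\text{whenever }k+b\ge N .
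$$

We do not obtain the full shift $d$ for all $k$ and all fields. In particular, the question in \cite{L} of whether $\mu_{k+2}\le\lambda_k$ on convex \emph{planar} domains is not settled here. The example in section~\ref{disksec} shows that this question is delicate.

\section{Eigenvalues of the disk}\label{disksec}

We begin with an explicit example, which shows why only half of the magnetic translations can be used. In this section $\Omega$ is the unit disk and $A=\Phi\,(-x_2,x_1)$, where $\Phi\ge0$ is the number of flux quanta. The inequality $\mu_3\le\lambda_1$ was observed numerically in \cite{L}. We prove it, and we show that the strict form of Payne's inequality fails in a magnetic field.

\begin{proposition}\label{disk}
If $\Phi\ne1$, then $\mu_3<\lambda_1$. If $\Phi=1$, then $\mu_3=\mu_4=\lambda_1=6$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_1$. A function $w_n=v_n(r)e^{in\theta}$, smooth on the closed disk, is a solution when
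\begin{equation}\label{ode}
v_n''+\frac{v_n'}r-\Big(\frac nr-\Phi r\Big)^2v_n+\lambda v_n=0 .
\end{equation}
For real $v_n$ we then have $q(w_n)=2\pi v_n(1)v_n'(1)$, and different angular modes are $q$-orthogonal. The operators $T_{(1,\pm i)}$ send $w_n$ to the solutions with profiles
$$
v_{n\pm1}=v_n'\mp\Big(\frac nr+\Phi r\Big)v_n .
$$
(The raising relation is also used in \cite{LS}.) The Dirichlet ground state of the disk is radial \cite{E}. We call it $v_0$ and normalize $v_0'(1)=1$, so that $v_0''(1)=-1$. Lowering once and raising twice, and using \eqref{ode}, we find
$$
v_{\pm1}(1)=1,\quad v_{\pm1}'(1)=-1\mp\Phi,\quad v_2(1)=-2(1+\Phi),\quad v_2'(1)=4+2\Phi^2-\lambda .
$$
Hence
\begin{equation}\label{three}
\begin{gathered}
q(w_1)=-2\pi(1+\Phi),\qquad q(w_{-1})=2\pi(\Phi-1),\\
q(w_2)=4\pi(1+\Phi)(\lambda-4-2\Phi^2).
\end{gathered}
\end{equation}

For $\Phi=1$ the ground state is a multiple of $(1-r^2)e^{-r^2/2}$, and $\lambda=6$. Using this function as a trial state for $\Phi>1$ gives $\lambda\le6+(\Phi^2-1)<4+2\Phi^2$. Thus $q$ is negative definite on the span of $w_1,w_2$ when $\Phi>1$, and on the span of $w_1,w_{-1}$ when $\Phi<1$. By Lemma~\ref{compare}(ii) below, $\mu_3<\lambda_1$ in both cases.

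Now let $\Phi=1$. For $n\ge0$ the regular solution of \eqref{ode} is $r^n(n+1-r^2)e^{-r^2/2}$. It is positive on $(0,1)$, and its derivative at $r=1$ is $e^{-1/2}(n-2)(n+1)$. By Sturm's theorem, the modes $n=0,1$ each carry exactly one Neumann eigenvalue below $6$. The lowest eigenvalue equals $6$ for $n=2$ and exceeds $6$ for $n\ge3$. For $n=-1$ the positive solution $re^{-r^2/2}$ satisfies the Neumann condition, so the lowest eigenvalue is again $6$. For $n\le-2$ the potential is strictly larger than for $n=-1$. Therefore $\mu_2<6=\mu_3=\mu_4$.
\end{proof}

The value $6$ is the second Landau level at this field; see \cite{B} for exact eigenvalue counts in the disk at the Landau levels. By \eqref{three}, for $\Phi>1$ the form $\zeta\mapsto q(T_\zeta v_0)$ has one negative and one positive direction. In the plane, first derivatives of the eigenfunction therefore cannot give more than the shift $1$ in general.

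\section{Convex Case}\label{convexsec}

We first record the comparison principle used throughout the paper. It follows the arguments of Levine \& Weinberger \cite{LW} and Filonov \cite{Fi}. Note that distributional solutions of $Hw=\lambda w$ are real-analytic, because $H$ is elliptic with polynomial coefficients.

\begin{lemma}\label{compare}
Let $\lambda=\lambda_k$, and let $W$ be an $n$-dimensional space of solutions.
\begin{enumerate}
\item[(i)] If $q\le0$ on $W$ and $W\cap H^1_0(\Omega)=\{0\}$, then $\mu_{k+n}\le\lambda_k$.
\item[(ii)] If $q<0$ on $W\setminus\{0\}$, then $\mu_{k+n}<\lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the span of the first $k$ Dirichlet eigenfunctions. Then $q\le0$ on $E$, and $q(w,u)=0$ for $w\in W$ and $u\in H^1_0(\Omega)$. In case (i), it follows that $q\le0$ on the $(k+n)$-dimensional space $E\oplus W$, and the min--max principle applies.

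For (ii), let $\mathcal N$ be the Neumann eigenspace at $\lambda$, of dimension $m\ge0$. Its elements are $q$-orthogonal to all of $H^1(\Omega)$, so
$$
q(u+w+v)=q(u)+q(w)\le0\qquad\text{for }u\in E,\ w\in W,\ v\in\mathcal N .
$$
Suppose that $u+w+v=0$. Then $q(w)=0$, so $w=0$ and $v=-u\in H^1_0(\Omega)\cap\mathcal N$. The extension of $v$ by zero solves $Hv=\lambda v$ in $\R^d$, and so it vanishes by analyticity. The sum $E+W+\mathcal N$ is therefore direct, and $\mu_{k+n+m}\le\lambda$. Exactly $m$ Neumann eigenvalues equal $\lambda$, hence $\mu_{k+n}<\lambda$.
\end{proof}

We also need the following classical facts; see \cite[Sections 3.1 and 3.2]{G}.

\begin{lemma}\label{grisvard}
\begin{enumerate}
\item[(i)] If $\Omega$ is bounded and convex, $u\in H^1_0(\Omega)$ and $\Delta u\in L^2(\Omega)$, then $u\in H^2(\Omega)$.
\item[(ii)] If $S\subset\R^2$ is a bounded convex domain and $w\in H^2(S;\C)\cap H^1_0(S;\C)$, then
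$$
J_S(w):=\int_S\Big(\Re\big(\partial_1^2w\,\ol{\partial_2^2w}\big)-|\partial_1\partial_2w|^2\Big)
=\frac12\Big(\|\Delta w\|_{L^2}^2-\|\nabla^2w\|_{L^2}^2\Big)\ge0 .
$$
If $\partial S$ is smooth, with curvature $\kappa$, then $J_S(w)=\frac12\int_{\partial S}\kappa\,|\partial_\nu w|^2$.
\end{enumerate}
\end{lemma}

The result for convex domains is as follows.

\begin{theorem}\label{convex}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain, and let $B$ be any uniform field. Then
$$
\mu_{k+\lceil d/2\rceil}\le\lambda_k\qquad\text{for all }k\ge1 .
$$
If $\partial\Omega$ is of class $C^\infty$, the inequality is strict.
\end{theorem}

For the rest of this section, $u$ is a Dirichlet eigenfunction with eigenvalue $\lambda=\lambda_k$. By Lemma~\ref{grisvard}(i) we have $u\in H^2(\Omega)$, so each $T_\zeta u$ is a solution. Since $u$ has zero trace,
\begin{equation}\label{trace}
T_\zeta u=(\zeta\cdot\nu)\,\partial_\nu u\qquad\text{a.e. on }\partial\Omega ,
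\end{equation}
where $\nu$ is the outer normal. Moreover, $\partial_\nu u$ cannot vanish a.e. on a nonempty open part of $\partial\Omega$. Otherwise the extension of $u$ by zero would solve the equation across that part, and analyticity would give $u=0$.

The proof has two parts: a sign for real directions, and the passage to complex ones. We start with the sign.

\begin{proposition}[Real directions]\label{real}
For every $e\in\R^d\setminus\{0\}$ we have $q(T_eu)\le0$. The inequality is strict if $\partial\Omega$ is of class $C^\infty$.
\end{proposition}

\begin{proof}
An orthogonal change of variables preserves the form of $A$. We may thus assume that $e$ is the last coordinate vector, and write $T=T_e=\partial_d+iA_d$. Since $u\in H^1_0(\Omega)$ and $Tu\in H^1(\Omega)$, an integration by parts and the equation give
$$
\lambda\int_\Omega|Tu|^2=-\lambda\Re\int_\Omega u\,\ol{T^2u}=\sum_{j=1}^d\Re\int_\Omega D_j^2u\,\ol{T^2u}.
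$$
Therefore
\begin{equation}\label{Ij}
-q(Tu)=\sum_{j=1}^dI_j,\qquad I_j:=\int_\Omega\Big(\Re\big(D_j^2u\,\ol{T^2u}\big)-|D_jTu|^2\Big)\,dx .
\end{equation}

\paragraph{Step 1.} $I_d=0$.

We have $D_d=T-ia$ with $a=2A_d$. The function $a$ does not depend on $x_d$, so it commutes with $T$. Hence
$$
D_d^2u=T^2u-2iaTu-a^2u,\qquad D_dTu=T^2u-iaTu ,
$$
and the integrand of $I_d$ equals $-a^2\Re\big(u\,\ol{T^2u}\big)-a^2|Tu|^2$. Its integral vanishes after one integration by parts, because $a^2u\in H^1_0(\Omega)$.

\paragraph{Step 2.} $I_j\ge0$ for $j<d$.

Let $\beta=\frac12B_{jd}$. Then $\partial_dA_j=\beta=-\partial_jA_d$ and $\partial_jA_j=\partial_dA_d=0$. The polynomial
$$
\varphi=x_jA_j-x_dA_d-\beta x_jx_d
$$
thus satisfies $\partial_j\varphi=A_j$ and $\partial_d\varphi=-A_d$. Multiplication by $e^{-i\varphi}$ turns $D_j$ into $\partial_j$ and $T$ into $\partial_d$. With $w=e^{-i\varphi}u\in H^2(\Omega)\cap H^1_0(\Omega)$, we obtain
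$$
I_j=\int_\Omega\Big(\Re\big(\partial_j^2w\,\ol{\partial_d^2w}\big)-|\partial_j\partial_dw|^2\Big)\,dx=\int J_{S_y}\big(w|_{S_y}\big)\,dy .
$$
Here $y$ collects the variables other than $x_j$ and $x_d$, and $S_y$ is the corresponding planar section of $\Omega$. (If $d=2$, the only section is $\Omega$.) Each nonempty $S_y$ is convex, and $w|_{S_y}\in H^2\cap H^1_0$ for a.e. $y$. Lemma~\ref{grisvard}(ii) gives $I_j\ge0$.

\paragraph{Step 3.} Strict inequality.

If $\partial\Omega$ is smooth, then $u$ is smooth up to the boundary and every nonempty section is smooth. Near a boundary point at maximal distance from the origin, there is an open set $\Gamma\subset\partial\Omega$ on which all principal curvatures are positive. The Gauss map is a local diffeomorphism on $\Gamma$, so the closed set $\{\nu_1=\nu_d=0\}$ has no interior points in $\Gamma$. We can therefore choose a point of $\Gamma$ at which $\partial_\nu u\ne0$ and $(\nu_1,\nu_d)\ne0$. Take $j=1$. Near this point the sections are transversal to $\partial\Omega$, their boundaries have positive curvature, and the normal derivative of $w|_{S_y}$ is nonzero. By the boundary formula in Lemma~\ref{grisvard}(ii), $I_1>0$.
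\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Consider the Hermitian form $M(\zeta)=q(T_\zeta u)$ on $\C^d$. Let $P$ be the span of its eigenvectors with positive eigenvalues. If $\dim P>d/2$, then $P\cap\ol P\ne\{0\}$. This intersection is invariant under conjugation, so it contains a nonzero real vector $e$. Then $M(e)>0$, contradicting Proposition~\ref{real}. Hence $M\le0$ on a subspace $V\subset\C^d$ of dimension $\lceil d/2\rceil$.

We claim that $T_\zeta u\notin H^1_0(\Omega)$ for $\zeta\ne0$. After multiplying $\zeta$ by a constant, we may assume that $e=\Re\zeta\ne0$. Take a ball $B_r(x_0)\subset\Omega$, and let $x_0+te$, $t>0$, lie on $\partial\Omega$. Convexity gives $(x-x_0)\cdot\nu(x)\ge r$ a.e. on $\partial\Omega$, so $e\cdot\nu>0$ a.e. near $x_0+te$. If $T_\zeta u$ had zero trace, \eqref{trace} would force $\partial_\nu u=0$ there, which is impossible.

By the claim, $W=\{T_\zeta u:\zeta\in V\}$ has dimension $\lceil d/2\rceil$ and meets $H^1_0(\Omega)$ only in $0$. Lemma~\ref{compare}(i) gives the inequality.

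If $\partial\Omega$ is smooth, we repeat the first paragraph with $P$ spanned by the eigenvectors with nonnegative eigenvalues. The strict form of Proposition~\ref{real} shows that $M$ is negative definite on a subspace of dimension $\lceil d/2\rceil$, and Lemma~\ref{compare}(ii) applies.
\end{proof}

\section{Strong Field Case}\label{strongsec}

From now on $d=3$, the field is $(0,0,b)$, and $\Omega$ need not be convex. The thickness \eqref{ell} is bounded, measurable, nonnegative and compactly supported, with $\int\ell=|\Omega|>0$. We write $\nabla'_A=(D_1,D_2)$ and $H'=-D_1^2-D_2^2$.

\begin{theorem}\label{strong}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $n\ge1$. There is $b_n=b_n(\Omega)$ such that
$$
\mu_{k+n}<\lambda_k\qquad\text{for all }k\ge1\text{ and all }b\ge b_n .
$$
\end{theorem}

\begin{theorem}\label{flux}
Assume in addition that $\ell$ is of class $C^2$, with $\Delta\ell<0$, on a nonempty open set $U\subset\R^2$. For every $\theta\in(0,1)$ there is $b_\theta$ such that
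$$
\mu_{k+n}<\lambda_k\qquad\text{for all }k\ge1,\quad b\ge b_\theta,\quad 1\le n\le\theta\,\frac{b|U|}{2\pi}.
$$
\end{theorem}

A smooth convex body of positive curvature has the form $\{x'\in\omega,\ f(x')<x_3<g(x')\}$, where the Hessians of $f$ and $-g$ are positive definite in $\omega$. For such a body, Theorem~\ref{flux} applies with $U=\omega$.

\subsection{Reduction to the plane}

For any smooth function $\phi$ on $\R^2$,
\begin{equation}\label{lap}
\tfrac12\Delta|\phi|^2=|\nabla_A'\phi|^2-\Re\big(\bar\phi\,H'\phi\big).
\end{equation}
Since $H'\ge b$ on $L^2(\R^2)$, we have $\lambda=\lambda_k\ge b$. Let $\mathcal L_b=\ker(H'-b)\subset L^2(\R^2)$ be the lowest Landau level, $b>0$. For $\phi\in\mathcal L_b$, the function
$$
w(x)=\phi(x')\,e^{i\sqrt{\lambda-b}\,x_3}
$$
is a solution. Integrating in $x_3$ and using \eqref{lap}, we get
\begin{equation}\label{reduce}
q(w)=\int_{\R^2}\ell\,\big(|\nabla'_A\phi|^2-b|\phi|^2\big)\,dx'=p(\phi).
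\end{equation}
Frank \& Laptev \cite{FL} obtained one trial function by averaging over a Landau level. We need many, and by Lemma~\ref{compare}(ii) it is enough to find an $n$-dimensional subspace of $\mathcal L_b$ on which $p$ is negative definite. Such a subspace serves for all $k$ at once.

The next lemma rests on the boundedness of the thickness.

\begin{lemma}\label{bumps}
For every $n$ there are real functions $\psi_1,\dots,\psi_n\in C_c^\infty(\R^2)$, with pairwise disjoint supports, such that $p(\psi_i)<0$ for each $i$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points each of whose neighborhoods supports a real test function $\psi$ with $p(\psi)<0$. It suffices to show that $Z$ is infinite.

A point outside $Z$ has a neighborhood $V$ such that $p(\psi)\ge0$ for all real $\psi\in C_c^\infty(V)$. Given $0\le\eta\in C_c^\infty(V)$, choose a real $\chi\in C_c^\infty(V)$ equal to $1$ on the support of $\eta$, and set $\psi=\chi\sqrt{\eta+\eps}$. Then $\psi^2=\eta+\eps\chi^2$, and letting $\eps\to0$ gives $\int\ell\,\Delta\eta\ge0$. Thus $\Delta\ell\ge0$ in the sense of distributions on $\R^2\setminus Z$.

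Suppose that $Z$ is finite. Isolated points are removable for bounded subharmonic functions, so $\Delta\ell\ge0$ on all of $\R^2$. Take a nonnegative test function $\eta$ equal to $R^2-|x'|^2$ near the support of $\ell$, with $R$ large. Then $0\le\int\ell\,\Delta\eta=-4|\Omega|$, a contradiction.
\end{proof}

\subsection{Unbounded shifts}

We use the coherent states
$$
g_a(x')=\sqrt{\frac b{2\pi}}\,\exp\Big(-\frac b4|x'-a|^2+\frac{ib}2(a_1x_2-a_2x_1)\Big)\in\mathcal L_b,\qquad a\in\R^2 .
$$

\begin{proof}[Proof of Theorem \ref{strong}]
Take $\psi_1,\dots,\psi_n$ from Lemma~\ref{bumps}. The functions $\gamma_b=|g_0|^2$ form an approximate identity as $b\to\infty$, and $p(g_a)=\frac12\Delta(\ell*\gamma_b)(a)$. Therefore
$$
\int_{\R^2}\psi_i^2(a)\,p(g_a)\,da=\frac12\int_{\R^2}(\ell*\gamma_b)\,\Delta\psi_i^2\,da\ \longrightarrow\ p(\psi_i)<0 .
$$
Hence there is $c>0$ such that, for all large $b$, we can choose points $a^i\in\operatorname{supp}\psi_i$ with $p(g_{a^i})\le-c$.

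The points $a^i$ stay in a fixed bounded set, at mutual distances at least some $\delta>0$ independent of $b$. For $i\ne j$ we have $|x'-a^i|^2+|x'-a^j|^2\ge\delta^2/2$. The off-diagonal entries of $p$ thus satisfy
$$
\Big|\frac12\int_{\R^2}\ell\,\Delta\big(g_{a^i}\ol{g_{a^j}}\big)\,dx'\Big|\le Cb^3e^{-b\delta^2/8}\qquad(b\ge1).
$$
For large $b$, the matrix of $p$ on $g_{a^1},\dots,g_{a^n}$ is negative definite. In particular these functions are linearly independent. We conclude by \eqref{reduce} and Lemma~\ref{compare}(ii).
\end{proof}

\subsection{Shifts proportional to the flux}

\begin{proof}[Proof of Theorem \ref{flux}]
Fix $\sigma\in(\theta,1)$. By Vitali's covering theorem there are finitely many open disks $G_i$, with centers $a^i$, radii $r_i$ and disjoint closures contained in $U$, whose union $G$ satisfies $\sigma|G|\ge\theta|U|$. Identifying $x'$ with $z=x_1+ix_2$, we put
$$
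X_i=\frac{br_i^2}2,\qquad L_i=\operatorname{span}\big\{(z-a^i)^mg_{a^i}:\ 0\le m\le\sigma X_i\big\}\subset\mathcal L_b .
$$
Then $\sum_i\dim L_i\ge\sigma b|G|/2\pi\ge\theta b|U|/2\pi$.

\paragraph{Step 1.} Localization.

We claim that there are $C,c>0$ such that, for $b\ge1$ and $\phi\in L_i$,
\begin{equation}\label{tail}
\int_{\R^2\setminus G_i}\big(|\phi|^2+|\nabla'_A\phi|^2\big)\,dx'\le Ce^{-cb}\,\|\phi\|_{L^2}^2 .
\end{equation}
Different values of $m$ give different angular modes about $a^i$, which are orthogonal for both integrals on the left and for the norm on the right. It is therefore enough to consider one normalized mode $\phi_m$. In the variable $t=b|x'-a^i|^2/2$, the measure $|\phi_m|^2dx'$ becomes $t^me^{-t}dt/m!$, and
$$
|\nabla'_A\phi_m|^2=\frac{b(t-m)^2}t\,|\phi_m|^2\le bt\,|\phi_m|^2\qquad\text{for }t\ge X_i .
$$
For $0<s<1$ and $m\le\sigma X_i$ we deduce
\begin{align*}
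\int_{X_i}^\infty(1+bt)\,\frac{t^me^{-t}}{m!}\,dt
&\le e^{-sX_i}\int_0^\infty(1+bt)\,\frac{t^me^{-(1-s)t}}{m!}\,dt\\
&\le\frac{1+b(m+1)}{(1-s)^2}\,e^{-X_i[s+\sigma\log(1-s)]}.
\end{align*}
Since $\sigma<1$, the bracket in the exponent is positive for small $s$. This proves \eqref{tail}.

\paragraph{Step 2.} The sign of $p$.

Let $\phi=\sum_i\phi_i$ with $\phi_i\in L_i$, normalized by $\sum_i\|\phi_i\|_{L^2}^2=1$. The disks are disjoint, so \eqref{tail} gives, for large $b$,
$$
\int_G|\phi|^2\ge\frac12,\qquad \int_{\R^2\setminus G}\big(|\phi|^2+|\nabla'_A\phi|^2\big)\le Ce^{-cb}.
$$
Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\ol G$, and write $\ell=\chi\ell+(1-\chi)\ell$. We integrate by parts in the first term and use \eqref{lap} in the second:
$$
p(\phi)=\frac12\int_{\R^2}\Delta(\chi\ell)\,|\phi|^2+\int_{\R^2}(1-\chi)\,\ell\,\big(|\nabla'_A\phi|^2-b|\phi|^2\big).
$$
The function $\Delta(\chi\ell)$ is bounded, and on $G$ it is at most a negative constant $-c_0$. Hence
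$$
p(\phi)\le-\frac{c_0}4+Cbe^{-cb}<0
$$
for large $b$. The sum of the spaces $L_i$ is thus direct, and $p$ is negative definite on it. The theorem follows from \eqref{reduce} and Lemma~\ref{compare}(ii).
\end{proof}

\section{Bounded Field Case}\label{boundedsec}

For bounded $b$ we replace the lowest Landau level by waves with an arbitrary transverse profile. At high energy the profile hardly changes as the wave crosses $\Omega$. Together with Theorem~\ref{strong}, this gives a statement that is uniform in the field. (We make no claim of novelty for the case $b=0$ taken alone.)

\begin{theorem}\label{all}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $n\ge1$. There is $N=N(\Omega,n)$ such that
$$
\mu_{k+n}<\lambda_k\qquad\text{for all }k\ge1\text{ and }b\ge0\text{ with }k+b\ge N .
$$
\end{theorem}

\begin{proposition}[High-energy limit]\label{beam}
Let $\Psi\subset C_c^\infty(\R^2;\C)$ be a finite-dimensional space and let $b_*>0$. For $0\le b\le b_*$ and $\lambda\ge1$ there is a linear map $\psi\mapsto w_\psi$ from $\Psi$ to the space of solutions such that
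$$
\big|q(w_\psi)-p(\psi)\big|\le C\lambda^{-1/2}\,\|\psi\|_{L^2}^2 ,
$$
where $C$ depends only on $\Omega$, $\Psi$ and $b_*$.
\end{proposition}

\begin{proof}
For $0\le s\le\lambda/2$, let $\tau(s)=\sqrt\lambda-\sqrt{\lambda-s}$. Then
\begin{equation}\label{tau}
0\le\tau(s)\le\frac s{\sqrt\lambda},\qquad 2\sqrt\lambda\,\tau(s)=s+\tau(s)^2 .
\end{equation}
Using the functional calculus of $H'$ on $L^2(\R^2)$, define
$$
v(\cdot,x_3)=e^{-ix_3\tau(H')}\,\mathbf 1_{[0,\lambda/2]}(H')\,\psi,\qquad w_\psi=e^{i\sqrt\lambda\,x_3}\,v .
$$
Then $-\partial_3^2w_\psi=(\lambda-H')w_\psi$, so the restriction of $w_\psi$ to $\Omega$ is a solution. Expanding the square in \eqref{q} gives
\begin{equation}\label{qv}
q(w_\psi)=\int_\Omega\Big(|\nabla'_Av|^2+|\partial_3v|^2+2\sqrt\lambda\,\Im(\bar v\,\partial_3v)\Big)\,dx .
\end{equation}

Choose $R$ with $\Omega\subset\{|x_3|<R\}$, and assume $\|\psi\|_{L^2}=1$. Then $\|(1+H')^2\psi\|_{L^2}\le C$, uniformly for $b\le b_*$. For $|x_3|\le R$ and $s\ge0$, \eqref{tau} shows that
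$$
\big|e^{-ix_3\tau(s)}\mathbf 1_{[0,\lambda/2]}(s)-1\big|\le(R+2)\,\frac s{\sqrt\lambda}.
$$
Consequently, in the norm of $L^2(\R^2)$ and uniformly for $|x_3|\le R$,
$$
\|v-\psi\|+\|\nabla'_A(v-\psi)\|+\|H'(v-\psi)\|+\|\partial_3v\|\le C\lambda^{-1/2}.
$$
By the identity in \eqref{tau}, we also have
$$
2\sqrt\lambda\,\partial_3v=-i\big(H'+\tau(H')^2\big)v=-iH'\psi+O(\lambda^{-1/2})
$$
in the same norm. Inserting these estimates in \eqref{qv} and integrating in $x_3$, we obtain
$$
q(w_\psi)=\int_{\R^2}\ell\,\Big(|\nabla'_A\psi|^2-\Re\big(\bar\psi\,H'\psi\big)\Big)\,dx'+O(\lambda^{-1/2}).
$$
By \eqref{lap}, the integral on the right is $p(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Theorem~\ref{strong} covers all $k$ when $b\ge b_n$, so let $0\le b\le b_n$. Let $\Psi$ be the span of the functions in Lemma~\ref{bumps}. Their supports are disjoint, so $p$ is negative definite on $\Psi$. By Proposition~\ref{beam} there is $\Lambda$, independent of $b\in[0,b_n]$, such that $q(w_\psi)<0$ for all $\psi\in\Psi\setminus\{0\}$ whenever $\lambda\ge\Lambda$. The solutions $w_\psi$ then form an $n$-dimensional space, and Lemma~\ref{compare}(ii) gives $\mu_{k+n}<\lambda_k$ provided that $\lambda_k\ge\Lambda$.

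Finally, $|\nabla_Au|^2\ge\frac12|\nabla u|^2-|A|^2|u|^2$. Hence $\lambda_k\ge\frac12\lambda_k^0-Cb_n^2$, where $\lambda_k^0$ is the $k$-th Dirichlet eigenvalue without field and $C$ depends only on $\Omega$. There is thus $k_n$ such that $\lambda_k\ge\Lambda$ for all $k\ge k_n$ and $b\le b_n$. The theorem holds with $N=k_n+b_n$.
\end{proof}

\end{document}
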